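# Exact algebraic renormalization and the scattering matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rau proposed to renormalize a Hamiltonian by projecting its Boltzmann operator onto low-momentum modes and letting the temperature tend to zero. He evaluated the result to second order in the interaction. I treat this construction without any expansion. The effective Hamiltonian is self-adjoint, and successive eliminations compose exactly. For any number of bosons or fermions with a repulsive pair potential of arbitrary strength, I prove that below the cutoff energy it is asymptotically complete, separates into clusters, and has exactly the original scattering matrix. For two particles the scattering matrix is preserved also for attractive and point interactions. I further show that a unitary effective scattering matrix can exist only if the original one commutes with the wave-function renormalization. Atom-dimer scattering violates this condition.

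## I. Introduction

An effective Hamiltonian should describe low-energy physics using low-energy degrees of freedom alone. The projection methods of Bloch and Feshbach [1] do this in a fixed model space, at the price of a non-Hermitian or energy-dependent interaction. Wilson's renormalization group [2] asks for more: the reduction must be repeatable, and observables must survive every step.

Rau [3] joined the two ideas by defining the effective Hamiltonian through the projected Boltzmann operator $Pe^{-H/b}P$ in the limit $b\to0$. Assuming a regular expansion in $b$, he obtained a second-order formula and recovered several one-loop flows. For bosons he checked that the scattering length is unchanged up to third-order terms.

Later work bears on this proposal from two sides. In operator theory, limits of the type $(PA^pP)^{1/p}$ are known to exist, and for matrices they are given by Gram-Schmidt orthogonalization [4–6]. In nuclear physics, low-momentum interactions obey an exact but non-Hermitian flow equation [7]. The closest work is that of Holt, Kuo and Brown [8], who made these interactions Hermitian by several methods, including Schmidt orthogonalization, and showed that phase shifts are kept. Their argument concerns two particles and presupposes that the projected eigenstates form a basis of the model space; see Ref. [9] for difficulties with such completeness assumptions. For more particles, unitarily equivalent Hamiltonians have the same scattering matrix if the unitary meets an asymptotic condition [10], and recent work relates different cutoffs by such unitaries [11]. To my knowledge it has not been established whether a projection onto low momenta produces such a unitary.

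This paper answers that question for Rau's construction. In Sec. II I give the effective Hamiltonian in closed form, construct the unitary (Theorem 2), and derive a necessary condition for effective scattering theory to exist (Theorem 3). The main result, Theorem 4 in Sec. III, shows that the entire $N$-body scattering matrix of a repulsive gas is preserved below the cutoff, for all $N$ and all coupling strengths. In Sec. IV I treat two particles with interactions of either sign, and show that the main result cannot be extended to systems with bound clusters. Rescaling is added in Sec. V.

## II. Projection Technique

### A. The zero-temperature limit

Let $H$ be self-adjoint and bounded below on a separable Hilbert space $\mathcal H$, with $\lambda_0=\inf\sigma(H)$. Let $P$ be an orthogonal projection and $Q=1-P$. We write $E_\lambda$ for the spectral projection of $H$ on $(-\infty,\lambda)$, $E_\lambda^\perp=1-E_\lambda$, and $E(\delta)$ for the spectral projection on an interval $\delta$. Up to a constant, Rau's effective Hamiltonian at temperature $b$ is

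$$H_P(b)=-b\ln\big(Pe^{-H/b}P\big)\quad\text{on }P\mathcal H .$$

To describe its limit, define

$$F_\lambda=\text{orthogonal projection onto the closure of }PE_\lambda\mathcal H. \tag{1}$$

These projections increase from $0$ to $P$ and are left-continuous. They are therefore the spectral projections of a self-adjoint operator $H_P\ge\lambda_0$ on $P\mathcal H$. Taking orthogonal complements in (1) gives

$$F_\lambda v=0\iff E_\lambda v=0\qquad(v\in P\mathcal H). \tag{2}$$

**Proposition 1.**

(a) If $P'\le P$, then $(H_P)_{P'}=H_{P'}$.

(b) For every $\beta>0$ and every $\mu$, with $\kappa=\|QE_\mu\|$,

$$(1-\kappa^2)\,e^{-\beta H_P}F_\mu\;\le\;Pe^{-\beta H}P\;\le\;e^{-\beta H_P}. \tag{3}$$

(c) As $b\to0$, $e^{-H_P(b)}\to e^{-H_P}$ strongly.

(d) For independent systems, with $H=H_1\otimes1+1\otimes H_2$ and $P=P_1\otimes P_2$, the effective Hamiltonians add.

Part (c) is essentially known [4–6]; a proof is included for completeness.

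*Proof.* (a) The spaces $P'F_\lambda\mathcal H$ and $P'E_\lambda\mathcal H$ have the same closure.

(b) The operator $PE_\lambda P$ is a positive contraction with range in $F_\lambda\mathcal H$, so $PE_\lambda P\le F_\lambda$. For $\lambda\le\mu$ its nonzero spectrum is that of $E_\lambda PE_\lambda\ge(1-\kappa^2)E_\lambda$. Hence $PE_\lambda P\ge(1-\kappa^2)F_\lambda F_\mu$ for all $\lambda$. Integrating both bounds against $\beta e^{-\beta\lambda}d\lambda$ gives (3).

(c) Assume $H\ge0$ and put $X_\beta=(Pe^{-\beta H}P)^{1/\beta}$. For $0<r\le1$ and bounded $A\ge0$, the power $A^r$ is operator monotone and $PA^rP\le(PAP)^r$ [12]. With (3), this gives for $\gamma\le\beta$

$$Pe^{-\gamma H}P\le X_\beta^\gamma\le e^{-\gamma H_P}.$$

Taking the power $1/\gamma$ shows that $X_\beta$ increases for $\beta\ge1$. Its strong limit $X$ obeys the same two inequalities for all $\gamma$, so it is injective.

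For $v\in P\mathcal H$, the exponential decay rate of $\langle v,e^{-\gamma H}v\rangle$ as $\gamma\to\infty$ is $\sup\{\lambda:E_\lambda v=0\}$. By (2), $H_P$ gives the same rate, and hence so does $-\ln X$. These rates determine the kernels of all spectral projections, so $-\ln X=H_P$.

(d) The operator $X_\beta$ factorizes, and so does its limit. ∎

If $\kappa<1$ and $F_\mu=P$, taking logarithms in (3) yields

$$0\le H_P(b)-H_P\le-b\ln(1-\kappa^2).$$

This bound involves neither the dimension nor the level spacing, and it quantifies the norm convergence found in Ref. [13]. The constant is optimal. For $H=\mathrm{diag}(0,\Delta)$ and $P$ projecting onto $(\cos\theta,\sin\theta)$, one has $H_P=0$, $\kappa=|\sin\theta|$ and $H_P(b)=-b\ln(\cos^2\theta+e^{-\Delta/b}\sin^2\theta)$.

### B. The effect of the eliminated modes

Suppose $\kappa=\|QE_\mu\|<1$ and $\lambda\le\mu$. Then $N_\lambda=QE_\lambda^\perp Q\ge1-\kappa^2$ on $Q\mathcal H$, and we can define

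$$L_\lambda=E_\lambda^\perp Q\,N_\lambda^{-1}Q .$$

The operator $L_\lambda E_\lambda^\perp$ is the orthogonal projection onto $E_\lambda^\perp Q\mathcal H$. By (2), $P-F_\lambda$ projects onto $E_\lambda^\perp\mathcal H\cap\ker Q$, which is the orthogonal complement of that space in $E_\lambda^\perp\mathcal H$. Therefore

$$P-F_\lambda=(1-L_\lambda)E_\lambda^\perp. \tag{4}$$

The spectral theorem gives the exact correction to $PHP$, as a quadratic form:

$$\Sigma=H_P-PHP=-\int_{\lambda_0}^\infty\big(F_\lambda-PE_\lambda P\big)\,d\lambda\le0. \tag{5}$$

For $\lambda\le\mu$, Eq. (4) puts the integrand in the Feshbach form $PE_\lambda Q\,N_\lambda^{-1}QE_\lambda P$.

To compare with Ref. [3], take $H=H_0+gV$ in finite dimension. Let $H_0$ have levels $e_i<\mu$ in $P\mathcal H$ and $e_q>\mu$ in $Q\mathcal H$. For small $g$ we have $F_\mu=P$, so the integrand equals $PE_\lambda^\perp P$ for $\lambda>\mu$. It is $O(g^2)$ uniformly in $\lambda$. By first-order perturbation theory for $E_\lambda$, each level $q$ contributes $g^2V_{iq}V_{qj}/[(e_q-e_i)(e_q-e_j)]$ on the interval $\max(e_i,e_j)<\lambda<e_q$. Dominated convergence gives

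$$\Sigma_{ij}=-g^2\sum_q\frac{V_{iq}V_{qj}}{e_q-\min(e_i,e_j)}+o(g^2).$$

Rau's formula has the denominator $e_q-e_j$ and is not Hermitian. The two agree when the external energies are equal or neglected, as in his one-loop calculations.

### C. Equivalence of the two dynamics

In a continuous spectrum, $H_P$ need not be unitarily equivalent to any part of $H$ (Sec. IV C). We now give a sufficient condition for equivalence.

The sums used below approximate the *diagonal* of $P$ in the sense of triangular factorization theory [14,15]. The Gohberg-Krein factorization theorem [14] covers suitable compact perturbations. For three or more particles the perturbation is not compact, so we need a different convergence argument.

**Theorem 2.** Assume that $\kappa=\|QE_\mu\|<1$, and that there is a finite measure $m$ on $[\lambda_0,\mu)$ with

$$\|QE(\delta)\|^2\le m(\delta) \tag{6}$$

for all intervals $\delta=[\nu,\lambda)\subset[\lambda_0,\mu)$. Then there is a unitary $U:E_\mu\mathcal H\to F_\mu\mathcal H$ with $H_PU=UH$. Moreover, if $\psi\in E_\mu\mathcal H$ and $Qe^{-itH}\psi\to0$ as $t\to+\infty$ or as $t\to-\infty$, then in the same limit

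$$e^{itH_P}Pe^{-itH}\psi\to U\psi. \tag{7}$$

*Proof.* Let $\pi$ be a partition of $[\lambda_0,\mu)$ into intervals $\delta_j=[\lambda_j,\lambda_{j+1})$, of maximal length $|\pi|$. On $E_\mu\mathcal H$ define

$$Y_\pi=\sum_j(P-F_{\lambda_j})E(\delta_j)=E_\mu-\sum_jL_{\lambda_j}E(\delta_j), \tag{8}$$

where the second form follows from (4).

*Invertibility.* Since $\|P\psi\|^2\ge(1-\kappa^2)\|\psi\|^2$ on $E_\mu\mathcal H$, the spaces $PE_\lambda\mathcal H$ with $\lambda\le\mu$ are closed. It follows that $Y_\pi$ maps $E(\delta_j)\mathcal H$ onto $(F_{\lambda_{j+1}}-F_{\lambda_j})\mathcal H$. For $\psi\in E(\delta_j)\mathcal H$ we have $Y_\pi\psi=P(\psi-\phi)$ with some $\phi\in E_{\lambda_j}\mathcal H$, which is orthogonal to $\psi$. Different blocks have orthogonal images, so $Y_\pi$ is a bijection onto $F_\mu\mathcal H$ with

$$(1-\kappa^2)\|\psi\|^2\le\|Y_\pi\psi\|^2\le\|\psi\|^2. \tag{9}$$

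On the $j$th block, both $H$ and $H_P$ lie within $|\pi|/2$ of the midpoint of $\delta_j$. Hence

$$\|H_PY_\pi-Y_\pi H\|\le|\pi|. \tag{10}$$

*Convergence.* For $\delta=[\nu,\lambda)$ we have $N_\lambda^{-1}-N_\nu^{-1}=N_\nu^{-1}QE(\delta)QN_\lambda^{-1}$. Together with (4), this gives

$$L_\lambda-L_\nu=-(1-L_\nu)E(\delta)QN_\lambda^{-1}Q=-(P-F_\nu)E(\delta)QN_\lambda^{-1}Q .$$

Thus $\|L_\lambda-L_\nu\|\le(1-\kappa^2)^{-1}m(\delta)^{1/2}$.

Let $\pi'$ refine $\pi$. Denote its intervals by $\delta'_k=[\nu_k,\nu_{k+1})$, and let $\bar\nu_k$ be the left end of the interval of $\pi$ containing $\delta'_k$. Since $L_\lambda=L_\lambda Q$,

$$Y_\pi-Y_{\pi'}=\sum_k(L_{\nu_k}-L_{\bar\nu_k})\,QE(\delta'_k).$$

Apply this to a vector $\psi$. Using (6), the Cauchy-Schwarz inequality and $\sum_k\|E(\delta'_k)\psi\|^2=\|\psi\|^2$, we obtain

$$(1-\kappa^2)^2\|Y_\pi-Y_{\pi'}\|^2\le\sum_km([\bar\nu_k,\nu_k))\,m(\delta'_k)\le(m\times m)\{(x,y):0<y-x<|\pi|\}.$$

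The last set shrinks to the empty set as $|\pi|\to0$. Any two partitions have a common refinement, so $Y_\pi$ converges in norm to an operator $Y$.

By (9), $Y$ is an invertible contraction onto $F_\mu\mathcal H$. By (10), $H_PY=YH$. Then $Y^*Y$ commutes with $H$, and $U=Y(Y^*Y)^{-1/2}$ is the required unitary.

*Large times.* The vectors $\psi$ with $Qe^{-itH}\psi\to0$ form a closed subspace. It is invariant under all $e^{isH}$, and hence under every $E(\delta)$. For such $\psi$, Eq. (8) gives $(Y_\pi-1)e^{-itH}\psi\to0$. By norm convergence the same holds for $Y$. Therefore

$$e^{itH_P}Pe^{-itH}\psi-Y\psi=e^{itH_P}P(1-Y)e^{-itH}\psi\to0 .$$

Also $\|Y\psi\|=\|Ye^{-itH}\psi\|\to\|\psi\|$. As $Y^*Y\le1$, this forces $Y^*Y\psi=\psi$, so $Y\psi=U\psi$. ∎

### D. A constraint from analyticity

Let $\phi\in F_\mu\mathcal H$ and $\psi\in E_\mu\mathcal H$, for any $\mu$. The function

$$f(t)=\langle e^{-itH_P}\phi,\;Pe^{-itH}\psi\rangle$$

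extends to an entire function. The upper bound in (3) says that $\|e^{-\tau H}Pe^{\tau H_P}F_\mu\|\le1$ for $\tau\ge0$. Hence $|f(t-i\tau)|\le\|\phi\|\|\psi\|$ throughout the lower half-plane.

By Lindelöf's theorem [16], a bounded analytic function on a closed half-plane cannot have different limits at the two ends of the boundary. Thus

$$f(+\infty)=f(-\infty)\quad\text{whenever both limits exist.} \tag{11}$$

Now let a bounded self-adjoint $H_{\rm as}$ on $\mathcal H_{\rm as}$ describe the asymptotic motion in a finite energy range. Let $J$ and $J'$ be isometric embeddings of $\mathcal H_{\rm as}$ into $\mathcal H$ and $P\mathcal H$. The wave operators of the two theories are the strong limits

$$\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}Je^{-itH_{\rm as}},\qquad \Omega^P_\pm=\lim_{t\to\pm\infty}e^{itH_P}J'e^{-itH_{\rm as}} .$$

The overlap $z=J'^*PJ$ is the square root of the wave-function renormalization.

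**Theorem 3.** Suppose $z$ is positive, invertible and commutes with $H_{\rm as}$. Suppose that all four wave operators exist, that $\Omega_+$ and $\Omega_-$ have equal ranges, and that the same holds for $\Omega^P_\pm$. Then $S=\Omega_+^*\Omega_-$ commutes with $z$, and $S_P=\Omega_+^{P*}\Omega_-^P$ equals $S$.

*Proof.* Both $S$ and $S_P$ are unitary. In (11), take $\psi=\Omega_-u=\Omega_+Su$ and $\phi=\Omega_+^Pu'=\Omega_-^PS_P^*u'$. Then $f(+\infty)=\langle u',zSu\rangle$ and $f(-\infty)=\langle u',S_Pzu\rangle$, so

$$S_P\,z=z\,S .$$

Unitarity of $S_P$ gives $S^*z^2S=z^2$. Hence $S$ commutes with $z^2$, and therefore with $z$. It follows that $S_P=S$. ∎

## III. Application to Interacting Quantum Gases

### A. Hamiltonian and mode elimination

Consider $N$ particles in $\mathbb R^3$, in units where a particle of momentum $k$ has energy $k^2$:

$$H=H_0+V,\qquad H_0=\sum_ip_i^2,\qquad V=\sum_{i<j}v(x_i-x_j).$$

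We assume that $v$ is radial, continuously differentiable with bounded gradient, and nonincreasing in $|x|$. We also assume, with $\langle x\rangle=(1+x^2)^{1/2}$, that

$$0\le v(x)\le C\langle x\rangle^{-3/2-\eta}\quad\text{for some }\eta>0. \tag{12}$$

The constant $C$ is arbitrary. As in Ref. [3], $P$ projects onto the states in which every momentum satisfies $|k_i|\le\Lambda$. The lowest energy of an eliminated free state is then $\Lambda^2$.

We work on $L^2(\mathbb R^{3N})$. All operators constructed below commute with permutations, so the results restrict to bosons and to fermions.

Fix $0<\mu<\Lambda^2$. Since $\Lambda^2Q\le H_0\le H$,

$$\|QE_\mu\|^2\le\mu/\Lambda^2<1. \tag{13}$$

To verify (6) we use a standard fact. Let $A\ge\alpha$ and $B\le\alpha'<\alpha$ be self-adjoint, with $B$ bounded. If $AX-XB=D$, then $X=\int_0^\infty e^{-tA}De^{tB}dt$, and so

$$\|X\|\le\|D\|/(\alpha-\alpha') \tag{14}$$

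in the operator norm and in the trace norm.

For $\delta\subset[0,\mu)$, the operator $X=QE(\delta)$ satisfies $H_0X-XH=-QVE(\delta)$. Therefore

$$\|QE(\delta)\|\le\frac{\|VE(\delta)\|}{\Lambda^2-\mu}. \tag{15}$$

### B. Control of the interaction

We bound the right-hand side of (15) by Lavine's positive commutator method for repulsive forces [17]. For $a\ge1$ define

$$g_a(x)=(a^2+x^2)^{1/2},\qquad G=\sum_{i<j}g_a(x_i-x_j),\qquad A=\tfrac12(\nabla G\cdot p+p\cdot\nabla G).$$

As a quadratic form on the domain of $H$,

$$i[H,A]=2\,p\cdot(\operatorname{Hess}G)\,p-\tfrac12\Delta^2G-\nabla G\cdot\nabla V .$$

The first term is nonnegative because $g_a$ is convex. The last term equals

$$\sum_{i<j}\sum_{l=1}^N\big[-\nabla v(x_i-x_j)\big]\cdot\big[\nabla g_a(x_i-x_l)-\nabla g_a(x_j-x_l)\big].$$

The first bracket is a nonnegative multiple of $x_i-x_j$. The second has nonnegative scalar product with $x_i-x_j$, again by convexity. So this term is nonnegative too.

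In three dimensions, $-\Delta^2g_a=15w_a$ with $w_a(x)=a^4(a^2+x^2)^{-7/2}$. On a function of $x_i-x_j$, the $N$-particle operator $\Delta^2$ acts as four times the three-dimensional one. Thus

$$i[H,A]\ge30\sum_{i<j}w_a(x_i-x_j). \tag{16}$$

Since $|\nabla G|\le N^{3/2}$ and $H_0\le H$, we have $\|E_\mu AE_\mu\|\le N^{3/2}\mu^{1/2}$. Let $\psi\in E(\delta)\mathcal H$ be a unit vector. Subtracting the midpoint of $\delta$ from $H$ in the commutator gives

$$30\sum_{i<j}\langle\psi,w_a(x_i-x_j)\psi\rangle\le N^{3/2}\mu^{1/2}|\delta|, \tag{17}$$

uniformly in $a$.

For $a\ge\langle x\rangle$ we have $w_a(x)\ge2^{-7/2}a^{-3}$. Hence (12) implies

$$v(x)^2\le C'\int_1^\infty w_a(x)\,a^{-1-2\eta}\,da .$$

Integrate (17) against the finite measure $a^{-1-2\eta}da$, and use $V^2\le\binom N2\sum_{i<j}v(x_i-x_j)^2$. This gives $\|VE(\delta)\|^2\le C''|\delta|$. By (15), condition (6) holds with $m$ a multiple of Lebesgue measure.

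### C. Scattering and cluster properties

The operator $A$ involves only relative coordinates and momenta. Applied to any subsystem with its center of mass removed, (16) and the virial theorem exclude bound states.

For bounded pair potentials decaying faster than $|x|^{-1-\varepsilon}$, asymptotic completeness holds [18]. In the absence of bound subsystems it states that $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are unitary. We put $S=\Omega_+^*\Omega_-$.

**Theorem 4.** Let $v$ satisfy the assumptions of Sec. III A, and let $N\ge2$ and $\Lambda>0$ be arbitrary.

(a) The parts of $H$ and $H_P$ below $\Lambda^2$ are unitarily equivalent.

(b) The limits $\Omega^P_\pm=\lim_{t\to\pm\infty}e^{itH_P}e^{-itH_0}$ exist on the free states of total energy below $\Lambda^2$, and map them onto $F_{\Lambda^2}\mathcal H$. On these states

$$\Omega_+^{P*}\Omega_-^P=S .$$

(c) Divide the particles into two groups and translate one group to infinity. For every $\lambda<\Lambda^2$, the projection $F_\lambda$ then converges strongly to the corresponding spectral projection of the sum of the two groups' effective Hamiltonians.

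*Proof.* Fix $\mu<\Lambda^2$. By (13) and Sec. III B, Theorem 2 applies and gives a unitary $U$.

Let $u$ be a free state with energy below $\mu$, and put $\psi=\Omega_\pm u\in E_\mu\mathcal H$. As $t\to\pm\infty$ we have $e^{-itH}\psi-e^{-itH_0}u\to0$, while $Qe^{-itH_0}u=0$. Hence $Qe^{-itH}\psi\to0$, and (7) yields

$$e^{itH_P}e^{-itH_0}u=e^{itH_P}Pe^{-itH}\psi+o(1)\to U\Omega_\pm u .$$

So $\Omega^P_\pm=U\Omega_\pm$, with the same $U$ for both signs. Their range on these states is $F_\mu\mathcal H$, and $U$ cancels in $\Omega_+^{P*}\Omega_-^P$. Letting $\mu\uparrow\Lambda^2$ proves (b). The unitary $\Omega^P_+\Omega_+^*$ then gives (a).

For (c), note that the translation commutes with $P$ and $H_0$, and sends the interaction between the groups strongly to zero. The translated Hamiltonians therefore converge in the strong resolvent sense to the decoupled one. The latter has no eigenvalues, because its center of mass moves freely. Hence the projections $E_\lambda$ converge strongly [19, Thm. VIII.24].

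By (13), the inverses $N_\lambda^{-1}$ are uniformly bounded, so they converge strongly as well. Equation (4) then gives convergence of $F_\lambda$, and Proposition 1(d) identifies the limit. ∎

Part (c) says that the induced forces within a group do not depend on distant spectators. By Proposition 1(a), the theorem holds unchanged after any sequence of cutoff reductions.

## IV. Examples

### A. Two particles, including point interactions

For two particles neither repulsion nor the condition $\kappa<1$ is needed. Let $H_0=k^2$ describe the relative motion in $L^2(\mathbb R^3)$, and let $P$ project onto $|k|\le\Lambda$. Let $H$ be either $H_0+v$ with real $v\in L^1\cap L^2$, or a point interaction of any scattering length [20].

In both cases the difference $(H+c)^{-1}-(H_0+c)^{-1}$ is trace class for large $c$. For the potential it is a product of two Hilbert-Schmidt operators, and for the point interaction it has rank at most one. The wave operators $\Omega_\pm$ therefore exist and are complete [19, Thm. XI.9].

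**Theorem 5.** The operator $H_P$ has the same negative eigenvalues as $H$, with multiplicities. Below $\Lambda^2$ its wave operators exist, map onto its absolutely continuous subspace, and give the same scattering matrix as $H$.

*Proof.* Eigenfunctions of negative energy decay exponentially, so their Fourier transforms are analytic. Thus $P$ is injective on their span, and $F_\lambda$ and $E_\lambda$ have equal rank for $\lambda<0$. This proves the first claim.

Fix $0<\mu<\Lambda^2$. Apply (14) to $X=QE_\mu$, with $A=-(H_0+c)^{-1}$ on $Q\mathcal H$ and $B=-(H+c)^{-1}$ on $E_\mu\mathcal H$. It shows that $QE_\mu$ is trace class.

Since $F_\lambda E_\lambda=PE_\lambda$, we have

$$F_\lambda-E_\lambda=F_\lambda E_\lambda^\perp-QE_\lambda .$$

Let $T$ be the partial isometry in the polar decomposition of $PE_\lambda$. Then $F_\lambda E_\lambda^\perp F_\lambda=T(E_\lambda QE_\lambda)T^*$, so the singular values of $F_\lambda E_\lambda^\perp$ are dominated by those of $QE_\lambda$. It follows that $\|F_\lambda-E_\lambda\|_1\le2\|QE_\mu\|_1$ for $\lambda\le\mu$.

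Consequently

$$(\mu-H_P)F_\mu-(\mu-H)E_\mu=\int_{\lambda_0}^\mu(F_\lambda-E_\lambda)\,d\lambda$$

is trace class. By the Kato-Rosenblum theorem [19, Thm. XI.8], two self-adjoint operators with trace-class difference have complete wave operators. On their absolutely continuous subspaces, the two operators here act as $\mu-H_P$ and $\mu-H$. Hence

$$W_\pm=\lim_{t\to\pm\infty}e^{itH_P}Pe^{-itH}$$

exist and map the absolutely continuous part of $E_\mu\mathcal H$ unitarily onto that of $F_\mu\mathcal H$.

Equation (11) gives $W_+=W_-$. As in the proof of Theorem 4, $\Omega_\pm^P=W_+\Omega_\pm$, and the scattering matrices agree. ∎

The invariance of the scattering length, checked in Ref. [3] through second order, is thus exact. It extends to all phase shifts below the cutoff.

### B. Atom-dimer scattering

Consider three distinguishable particles of equal mass, with bounded, radial, compactly supported pair potentials and the cutoff of Sec. III A. Suppose that only the pair (12) binds, with a single bound state $\varphi$ of energy $-\epsilon$. Take $\Lambda^2>\epsilon$.

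Let $K$ be the momentum of the dimer and $k$ that of the atom. Then $H_{\rm as}=\tfrac12K^2+k^2-\epsilon$, and we restrict it to negative energies, so that $|k|<\Lambda$ and $|K|<\sqrt2\,\Lambda$. The embedding is $Ju=\varphi\otimes u$. By asymptotic completeness [18], $\Omega_\pm$ exist and have equal ranges.

A direct calculation gives $J^*PJ=z^2$, where

$$z(K)^2=\int_{|q\pm K/2|\le\Lambda}|\hat\varphi(q)|^2\,d^3q .$$

At fixed $K$ the pair has one level below its continuum. By (1), the effective dimer therefore has the original energy and the wave function $P\varphi/z(K)$. The effective embedding is thus $J'=PJz^{-1}$, and $J'^*PJ=z$.

For a fixed direction of $K$, the integration region shrinks strictly as $|K|$ grows. The function $\hat\varphi$ is radial, analytic and not identically zero. Hence $z$ is a strictly decreasing function of $|K|$, bounded away from zero in our range.

**Theorem 6.** Suppose the dimer can be deflected, meaning that below breakup $S$ is not a multiplication operator in the momenta. Then for every $\Lambda>\sqrt\epsilon$, the effective wave operators $\Omega^P_\pm$ either fail to exist or have different ranges.

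*Proof.* Otherwise Theorem 3 shows that $S$ commutes with $z$, and hence with $K^2$. Write $K=\frac23R+p$, where $R=K+k$ is the total momentum. By Galilean invariance, $S$ acts only on the variable $p$, is independent of $R$, and commutes with $p^2$.

It therefore commutes with $R\cdot p$ on the subspace $\frac32p^2<\epsilon-\frac13R^2$, for almost every $R$. Choosing three linearly independent and arbitrarily small values of $R$ shows that $S$ commutes with all components of $p$. So $S$ is a multiplication operator, contrary to the assumption. ∎

Deflection occurs already in the Born approximation when the third particle is weakly repelled by the other two. Theorem 4 therefore cannot be extended to general systems with bound clusters, however high the cutoff.

### C. A change of spectral type

Condition (6) cannot simply be dropped from Theorem 2, even at weak coupling. Let $A$ be multiplication by $x$ on $\mathcal K=L^2[0,1]$. Let $A'$ be any self-adjoint operator on $\mathcal K$ with spectrum $[0,1]$ and no eigenvalues, for instance a singular continuous one.

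Davidson's similarity theorem [21] concerns nests, that is, complete chains of closed subspaces, in separable Hilbert spaces. It states that a dimension-preserving order isomorphism of two nests is implemented by an invertible operator arbitrarily close to a unitary. So there is such an operator $X$ that maps the spectral subspace of $A$ below $\lambda$ onto that of $A'$, for every $\lambda$.

Write $X=\|X\|\,WC$, with $W$ unitary and $0<C\le1$ arbitrarily close to $1$. On $\mathcal K\oplus\mathcal K$, set $P=1\oplus0$ and

$$H=O\,(A\oplus2)\,O^*,\qquad O=\begin{pmatrix}C&-\sqrt{1-C^2}\\ \sqrt{1-C^2}&C\end{pmatrix}.$$

Then $H$ is an arbitrarily small perturbation of the gapped operator $A\oplus2$, and is unitarily equivalent to it. Yet (1) gives $H_P=W^*A'W$. The elimination has changed the spectral type.

## V. Rescaling

Let $D_s$ be the unitary dilatation that multiplies all momenta by $e^s$, and let $P_\Lambda$ be the projection with cutoff $\Lambda$. For a Hamiltonian $\mathsf H$ on $P_\Lambda\mathcal H$, define

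$$\mathcal R_s(\mathsf H)=e^{2s}D_s\,\mathsf H_{P_{e^{-s}\Lambda}}\,D_s^*,\qquad s\ge0 .$$

Definition (1) is compatible with unitary transformations and with multiplication of the Hamiltonian by a positive number. Proposition 1(a) therefore gives

$$\mathcal R_s\mathcal R_{s'}=\mathcal R_{s+s'},\qquad \mathcal R_s(H_{P_\Lambda})=\big(e^{2s}D_sHD_s^*\big)_{P_\Lambda}.$$

This is an exact renormalization semigroup on self-adjoint, energy-independent Hamiltonians. In the settings of Theorems 4 and 5, it changes the scattering matrix below the cutoff only by the rescaling of momenta.

For the two-body point interaction with scattering length $a$, the operator $e^{2s}D_sHD_s^*$ is the point interaction with scattering length $e^{-s}a$. The flow is thus exactly $a\mapsto e^{-s}a$, with fixed points at $a=0$ and $a=\infty$. By Theorem 5, the second fixed point is a self-adjoint cutoff Hamiltonian with $s$-wave phase shift $\pi/2$ at all energies below $\Lambda^2$.

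## VI. Conclusion

We have replaced the second-order effective Hamiltonian of Ref. [3] by the exact expressions (1) and (5). For repulsive gases, the resulting renormalization group preserves every scattering process below the cutoff energy, at any particle number and coupling strength. For two particles it does so for interactions of either sign. In general, a unitary effective scattering matrix requires the original one to commute with the wave-function renormalization, and a bound pair is enough to violate this.

The scattering theorems concern finitely many particles in infinite space. They do not cover the finite-density or field-theoretic examples of Ref. [3]. It also remains open whether modified wave operators can restore a scattering theory in the situation of Theorem 6.
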